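# A short proof of the meromorphic continuation of higher rank Selberg zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Deitmar's theorem on Selberg zeta functions of compact locally symmetric spaces of higher rank: meromorphic continuation, the $\mathfrak n$-cohomology formula for the divisor, and the location of the zeros and poles. The proof uses only smooth compactly supported test functions. It needs no Fourier inversion or limit formula for orbital integrals, no discrete series characters, and no orientation hypothesis.

## 1. The theorem

Let $G$ be a connected semisimple Lie group with finite centre, $K$ a maximal compact subgroup, $X=G/K$ and $o=eK$. The metric comes from an invariant form $\langle\,,\rangle$ on $\mathfrak g$ that is negative definite on $\mathfrak k$ and positive definite on $\mathfrak k^\perp$.

Let $H=AB$ be a Cartan subgroup stable under the Cartan involution, with split part $A$ of dimension one and $B\subset K$. Let $P=MAN$ be a parabolic subgroup with split component $A$. Put
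$$L=MA,\quad K_M=K\cap M,\quad Y=M/K_M,\quad d=\dim N,$$
and let $\mathfrak m=\mathfrak k_M\oplus\mathfrak p$ be the Cartan decomposition. Let $H_1\in\mathfrak a$ be the unit vector such that $a_r=\exp rH_1$ contracts $\mathfrak n$ for $r>0$. Define $\rho>0$ by $\det(a_r|\mathfrak n)=e^{-2\rho r}$.

Let $\Gamma\subset G$ be discrete, cocompact and neat. Of neatness we use only that $\Gamma$ is torsion free and that no $\operatorname{Ad}\gamma$ has a root of unity other than $1$ as an eigenvalue. Let $\omega$ and $\tau$ be finite dimensional unitary representations of $\Gamma$ and $K_M$. Write $N(\pi)$ for the multiplicity of $\pi\in\widehat G$ in $L^2(\Gamma\backslash G,\omega)$.

Let $\mathcal E$ be the set of conjugacy classes $[\gamma]$ of $\Gamma$ such that $\gamma$ is $G$-conjugate to some $a_{\ell_\gamma}b_\gamma$ with $\ell_\gamma>0$ and $b_\gamma\in B$. Subscripts on groups denote centralizers. Let $\operatorname{Min}(\gamma)\subset X$ be the union of the axes of $\gamma$, and put $X_\gamma=\Gamma_\gamma\backslash\operatorname{Min}(\gamma)$. The group $A\cong\mathbb R$ acts on $X_\gamma$ by translation along the axes. Let $\chi_\gamma$ be the Euler characteristic of the quotient. The Selberg zeta function is
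$$
Z(s)=\prod_{\substack{[\gamma]\in\mathcal E\\ \text{primitive}}}\ \prod_{k\ge0}
\det\Big(1-e^{-s\ell_\gamma}\,\omega(\gamma)\otimes\tau(b_\gamma)\otimes S^k(a_{\ell_\gamma}b_\gamma|\mathfrak n)\Big)^{\chi_\gamma}.
$$
Write $H^q(\mathfrak n,\pi_K)^z$ for the generalized $z$-eigenspace of $H_1$.

**Theorem.** *The product converges absolutely for large $\operatorname{Re}s$ and extends meromorphically to $\mathbb C$. Its order at $z$ is the finite sum*
$$
\mu(z)=(-1)^d\sum_{\pi\in\widehat G}N(\pi)\sum_{p,q}(-1)^{p+q}
\dim\big(H^q(\mathfrak n,\pi_K)^z\otimes\wedge^p\mathfrak p_{\mathbb C}\otimes V_\tau\big)^{K_M}.
$$
*All zeros and poles of $Z(s+\rho)$ lie in $\mathbb R\cup i\mathbb R$.*

This is Theorem 5.1.1 of Deitmar [D2], without its hypothesis that $M$ preserves the orientation of $Y$ or that $\tau$ comes from $M$. The statement in [D2] prints the contragredient of $\tau$ in the order formula. The proof there ends with $V_\tau$, as above and as in [D1].

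### Previous proofs

In rank one the theory is due to Selberg, Gangolli, Wakayama and Fried; see [BO]. Juhl described the divisor by $\mathfrak n$-cohomology; see [J]. Moscovici–Stanton [MS] and Shen [S] treat particular twists when $\operatorname{rank}G-\operatorname{rank}K=1$.

The only proofs I know in the generality above are Deitmar's [D1, D2]; see also the revision [D3] and the survey [D4]. They transfer a test function from $L$ to $G$ and apply the trace formula and the Hecht–Schmid character formula. I keep this outline, which is due to Juhl and Deitmar.

### What is new

Most of the work in those proofs lies in two further steps. Both are replaced here.

1. **Exact orbital integrals.** In [D2, Chapter 2 and §4.2], an Euler–Poincaré function is built on a spin cover of $M$. Its orbital integrals are computed from Harish-Chandra's Fourier inversion theorem, discrete series characters and the limit formula. The constants are then matched by a pseudo-Riemannian Gauss–Bonnet calculation. We use a family of functions whose supports shrink to $K_M$. The spectral side is constant along the family, so we need only the limit of the geometric side. That limit is a Gaussian integral.

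2. **Noncompactly supported test functions.** In [D2, §§3.1, 5.1], the trace formula is extended to a larger class of functions. A function in that class is then constructed by cutting off near the singular locus of the conjugation map and estimating derivatives there. We translate a bump function $\psi$ and integrate, which gives
$$
\widehat\psi(s)\,\frac{Z'(s)}{Z(s)}=\sum_z\frac{\mu(z)\widehat\psi(z)}{s-z},
\qquad \widehat\psi(z)=\int\psi(r)e^{zr}\,dr. \tag{1}
$$
The continuation and the orders can be read off from (1).

We also prove that the divisor is discrete and that the series in (1) converges; the corresponding points are left implicit in [D2].

The individual tools are classical. Finite propagation speed is used as in [CGT], and also appears in [D2]. The supertrace cancellations are those of McKean–Singer and Patodi [P]. Heat kernel orbital integrals are related to index theory in [BM, WW, HW]. Lemma 3(b) goes back to Parthasarathy and Atiyah–Schmid, and its proof follows Huang–Pandžić [HP]. No result of [D1–D4] is used.

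## 2. Standard results used

**(T) Trace formula** [W, DKV]. For $\Psi\in C_c^\infty(G)$,
$$\sum_\pi N(\pi)\operatorname{tr}\pi(\Psi)=\sum_{[\gamma]}\operatorname{tr}\omega(\gamma)\int_{\Gamma_\gamma\backslash G}\Psi(g^{-1}\gamma g)\,dg,$$
and the left side converges absolutely. Only finitely many classes $[\gamma]$ have a $G$-conjugate in a given compact set. Every $\gamma$ is semisimple, and $\Gamma_\gamma\backslash G_\gamma$ is compact. A semisimple element attains its minimal displacement, on a single orbit of the identity component of its centralizer.

**(N) Characters and $\mathfrak n$-cohomology** [HS, §2 and Theorem 3.6; CO]. The $H^q(\mathfrak n,\pi_K)$ are admissible $(\mathfrak l,K_M)$-modules of finite length. Characters are locally integrable functions, and
$$\det(1-l|\bar{\mathfrak n})\,\Theta_\pi(l)=\sum_q(-1)^q\Theta_{H^q(\mathfrak n,\pi_K)}(l)$$
for $G$-regular $l$ in the interior of $\{l\in L:\det(1-la_r|\mathfrak n)\ge0\text{ for all }r>0\}$. This is the formula of [HS] rewritten using $H_q\cong H^{d-q}\otimes\wedge^d\mathfrak n$.

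If an $M$-composition factor of $H^q(\mathfrak n,\pi_K)^z$ has infinitesimal character $\Lambda\in\mathfrak b_{\mathbb C}^*$, then $\pi$ has infinitesimal character $(z-\rho,\Lambda)$. Here $\mathfrak a_{\mathbb C}^*=\mathbb C$ by evaluation at $H_1$.

**(V) Vogan's bound** [V; KV, Chapter X]. An irreducible $(\mathfrak g,K)$-module with infinitesimal character $\Lambda$ contains a $K$-type whose highest weight has norm at most $C(1+|\Lambda|)$.

For each $K$-type the Casimir operator is elliptic on the associated bundle over $\Gamma\backslash X$. Hence only finitely many $\pi$ with $N(\pi)>0$ have infinitesimal character in a given bounded set.

**(H) Wave and heat equations** [C; BGV, §2.5]. For a Dirac operator $D$ on a complete manifold, $\partial_u\alpha=iD\alpha$ has a unique solution for all smooth initial data, with propagation speed at most $1$.

On a closed $n$-manifold, use normal coordinates $v$ and the radial trivialization. The kernel of $e^{-tD^2}$ at $(v,0)$ has, uniformly for small $v$, the asymptotic expansion
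$$(4\pi t)^{-n/2}e^{-|v|^2/4t}\sum_{k\ge0}t^kw_k(v). \tag{2}$$
With $j$ the Jacobian of the exponential map, the coefficients are
$$w_0=j^{-1/2},\qquad w_k(v)=-j(v)^{-1/2}\int_0^1r^{k-1}\big(j^{1/2}D^2w_{k-1}\big)(rv)\,dr. \tag{3}$$

**(E) Euler density** [P]. Let $F$ be a symmetric space, and let $R_F$ be the curvature term in its Weitzenböck formula for differential forms. The Gauss–Bonnet–Chern density is the constant
$$\operatorname{Eu}(F)=\frac{\operatorname{str}\big((-R_F)^k\big)}{(4\pi)^k\,k!}\quad\text{if }\dim F=2k,$$
and is $0$ in odd dimension. Here $\operatorname{str}$ is the supertrace. A closed manifold $S$ locally isometric to $F$ has $\chi(S)=\operatorname{Eu}(F)\operatorname{vol}S$.

If $F$ is the quotient of a reductive group by a maximal compact subgroup and $\operatorname{Eu}(F)\ne0$, then the two groups have equal rank. This is the Hopf–Samelson theorem [HoS] for the compact dual.

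## 3. Descent to $L$, and closed geodesics

Let $\Omega$ be the set of $l\in L$ whose eigenvalues on $\mathfrak n$ have smaller modulus than all those on $\mathfrak l$, and whose eigenvalues on $\bar{\mathfrak n}$ have larger modulus than all those on $\mathfrak l$. It is open, invariant under $L$-conjugation, and contains $a_rK_M$ for $r>0$.

Since $1$ is an eigenvalue on $\mathfrak l$, the eigenvalues of $l\in\Omega$ have modulus $<1$ on $\mathfrak n$ and $>1$ on $\bar{\mathfrak n}$. In particular (N) applies on $\Omega$.

**Lemma 1.** *If $l$ and $glg^{-1}$ lie in $\Omega$, then $g\in L$. For each $\Phi\in C_c^\infty(\Omega)$ there is $\Phi^G\in C_c^\infty(G)$, supported in the conjugates of $\Omega$, such that*
$$\operatorname{tr}\pi(\Phi^G)=\int_\Omega\Phi(l)\,\Theta_\pi(l)\,\big|\det(1-l|\mathfrak n\oplus\bar{\mathfrak n})\big|\,dl, \tag{4}$$
$$\int_{\Delta\backslash G}\Phi^G(g^{-1}lg)\,dg=\int_{\Delta\backslash L}\Phi(x^{-1}lx)\,dx \tag{5}$$
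*for all $\pi\in\widehat G$, $l\in\Omega$ and cocompact lattices $\Delta\subset G_l$. The support of $\Phi^G$ lies in a fixed compact set whenever that of $\Phi$ does.*

*Proof.* For every element of $\Omega$, the space $\mathfrak n$ is the sum of the generalized eigenspaces for the $d$ eigenvalues of smallest modulus. So $g$ normalizes $\mathfrak n$, and likewise $\bar{\mathfrak n}$. Thus $g\in P\cap\bar P=L$.

The map $(g,l)\mapsto g^{-1}lg$ is therefore injective on $G\times\Omega$ modulo $(g,l)\sim(yg,yly^{-1})$, $y\in L$. Its Jacobian is $|\det(1-l|\mathfrak n\oplus\bar{\mathfrak n})|\neq0$, so it is an open embedding. Fix $\beta\in C_c^\infty(G)$ with integral $1$, and set
$$\Phi^G(g^{-1}lg)=\int_L\beta(x^{-1}g)\,\Phi(x^{-1}lx)\,dx.$$
This is well defined and smooth, with support in $\{g^{-1}lg:g\in\operatorname{supp}\beta,\ l\in\operatorname{supp}\Phi\}$. Extend it by zero. Change of variables and Fubini's theorem give (4) and (5). ∎

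When studying one class we conjugate $\Gamma$ so that $\gamma$ itself lies in $\Omega$. If $\gamma=a_\ell b$ with $\ell>0$ and $b\in K_M$, Lemma 1 gives
$$G_\gamma=A\times M_b,\qquad \operatorname{Min}(\gamma)=A\times F,$$
where $F\subset Y$ is the fixed set of $b$.

**Lemma 2.** *Let $\gamma=a_\ell b\in\Gamma$ be as above.*

*(a) If $\operatorname{Eu}(F)\ne0$, then $b$ is $K_M$-conjugate into $B$.*

*(b) If $b\in B$, then $\gamma$ has a unique primitive root $\gamma_0$. Moreover $[\gamma_0]\in\mathcal E$, $\chi_\gamma=\chi_{\gamma_0}$, and $\operatorname{Eu}(F)\operatorname{vol}X_\gamma=\ell_{\gamma_0}\chi_\gamma$.*

*Proof.* (a) By (E), $\mathfrak m_b$ has a Cartan subalgebra $\mathfrak t\subset\mathfrak k_M$. As $\gamma$ is semisimple and $G$ is connected, $\mathfrak g_\gamma=\mathfrak a\oplus\mathfrak m_b$ has the same rank as $\mathfrak g$. So $\dim\mathfrak t=\dim\mathfrak b$, and $\mathfrak t$ is $K_M$-conjugate to $\mathfrak b$. Now $b$ centralizes $\mathfrak t$, and $Z_M(\mathfrak b)=B$.

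(b) Let $\gamma'\in\Gamma$ be a root of $\gamma$. Neatness gives $\mathfrak g_{\gamma'}=\mathfrak g_\gamma$. Thus $\gamma'$ centralizes $\mathfrak a\oplus\mathfrak b$ and lies in $AB$. Also $\operatorname{Min}(\gamma')\subset\operatorname{Min}(\gamma)$ are orbits of the same group, hence equal. So $\gamma'$ translates every axis of $\gamma$.

The elements of $\Gamma$ translating a given axis form an infinite cyclic group. Its generator $\gamma_0$ in the direction of $\gamma$ is a root of $\gamma$, and every root is a power of it. So $\gamma_0$ is the unique primitive root, and it does not depend on the axis.

Uniqueness gives $\Gamma_{\gamma_0}=\Gamma_\gamma$, hence $X_{\gamma_0}=X_\gamma$. Every $A$-orbit in $X_\gamma$ has length $\ell_{\gamma_0}$. So $A\backslash X_\gamma$ is a closed manifold locally isometric to $F$, of volume $\operatorname{vol}X_\gamma/\ell_{\gamma_0}$. Apply (E). ∎

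**Convergence of the product.** By nonpositive curvature, the unit tube around $X_\gamma$ in $\Gamma_\gamma\backslash X$ has volume at least a fixed multiple of $\operatorname{vol}X_\gamma$. On this tube $\gamma$ has displacement at most $\ell_\gamma+2$. Unfolding gives
$$\sum_{[\gamma]\in\mathcal E,\ \ell_\gamma\le T}\operatorname{vol}X_\gamma\le C\int_{\Gamma\backslash X}\#\{\gamma\in\Gamma:\operatorname{dist}(x,\gamma x)\le T+2\}\,dx\le C'e^{C'T}.$$
The numbers $\operatorname{Eu}(F)$ are bounded, because each $F$ is totally geodesic in $Y$. The lengths $\ell_\gamma$ are bounded below by some $\ell_*>0$, so the eigenvalues of $a_{\ell_\gamma}b_\gamma$ on $\mathfrak n$ stay uniformly inside the unit disc.

By Lemma 2(b), the product therefore converges absolutely for large $\operatorname{Re}s$. Expanding the logarithms gives
$$\frac{Z'(s)}{Z(s)}=\sum_{[\gamma]\in\mathcal E}c_\gamma e^{-s\ell_\gamma},\qquad
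c_\gamma=\frac{\ell_{\gamma_0}\,\chi_\gamma\operatorname{tr}\omega(\gamma)\operatorname{tr}\tau(b_\gamma)}{\det(1-a_{\ell_\gamma}b_\gamma|\mathfrak n)}. \tag{6}$$

## 4. A shrinking family of test functions on $M$

Let $\sigma$ be the representation of $K_M$ on $W=\wedge^\bullet\mathfrak p_{\mathbb C}\otimes V_\tau$, graded by parity. For $\xi\in\mathfrak p$ put $c(\xi)=\xi\wedge{}-\iota_\xi$. Let $e_1,\dots,e_n$ be an orthonormal basis of $\mathfrak p$, and put $c_i=c(e_i)$.

Sections of the associated bundle on $Y$ are functions $\alpha:M\to W$ with $\alpha(xk)=\sigma(k)^{-1}\alpha(x)$. The twisted de Rham operator is
$$D=\sum_i c_i\,e_i,$$
where $e_i$ acts by differentiation on the right. It requires neither an orientation nor a spin structure.

Write $W$ as an orthogonal sum of minimal graded subspaces stable under $\sigma(K_M)$ and $c(\mathfrak p)$, and call these *blocks*. Below, $E$ is a block or $W$ itself. For an admissible $(\mathfrak m,K_M)$-module $\eta$ put
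$$\operatorname{ind}_E\eta=\dim(\eta\otimes E^{\rm even})^{K_M}-\dim(\eta\otimes E^{\rm odd})^{K_M}.$$

Fix an even function $0\le\beta_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Define
$$h_t(x)=C_t\int\beta_0(t^{-1/4}u)\,e^{-u^2/4t}e^{iux}\,du,$$
with $C_t$ chosen so that $h_t(0)=1$. The function $h_t$ is even and entire. As $t\to0$, we have $h_t(x)-e^{-tx^2}=O(t^\infty)$ in Schwartz space.

By ellipticity and finite propagation speed, $h_t(D)$ acts on all smooth $E$-valued sections as
$$(h_t(D)\alpha)(x)=\int_M\kappa_t(m)\,\alpha(xm)\,dm .$$
The kernel $\kappa_t$ is smooth, satisfies $\kappa_t(kmk')=\sigma(k)\kappa_t(m)\sigma(k')$, and vanishes when $\operatorname{dist}(o,mo)>t^{1/4}$. The Haar measure is the one given by the volume on $Y$ and $\operatorname{vol}K_M=1$. Our test function is
$$f_t^E=\operatorname{str}\kappa_t\in C_c^\infty(M).$$

**Lemma 3.** *Let $\eta$ be an irreducible admissible representation of $M$, not necessarily unitary.*

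*(a) $\operatorname{tr}\eta(f^E_t)=\operatorname{ind}_E\eta$ for every $t$.*

*(b) If $E$ is a block, then all $\eta$ with $\operatorname{ind}_E\eta\ne0$ have the same infinitesimal character $\Lambda_E$, and $\langle\Lambda_E,\Lambda_E\rangle$ is real.*

*Proof.* (a) The space $V=(\eta\otimes E)^{K_M}$ is finite dimensional and carries the odd operator $D_\eta=\sum\eta(e_i)\otimes c_i$. The operator $\int\eta(m)\otimes\kappa_t(m)\,dm$ has image in $V$, and its supertrace is $\operatorname{tr}\eta(f_t^E)$.

For $v\in V$ and a continuous functional $\lambda$ on $\eta$, consider the section $\alpha_v(x)=(\lambda\circ\eta(x)\otimes1)v$. We have $D\alpha_v=\alpha_{D_\eta v}$. Uniqueness in (H) gives $e^{iuD}\alpha_v=\alpha_{\exp(iuD_\eta)v}$. As $\lambda$ is arbitrary, the operator above equals $h_t(D_\eta)$ on $V$.

Since $D_\eta$ is odd, $\operatorname{str}D_\eta^{2k}=0$ for $k\ge1$. Therefore $\operatorname{str}h_t(D_\eta)=h_t(0)\operatorname{ind}_E\eta$.

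(b) Let $\mathcal A$ be the algebra of differential operators on $E$-valued sections given by $(U(\mathfrak m)\otimes\operatorname{End}E)^{K_M}$. It acts on $V$ compatibly with $v\mapsto\alpha_v$. By symmetrization, its principal symbols are exactly the homogeneous $K_M$-equivariant polynomial maps $S:\mathfrak p\to\operatorname{End}E$. The centre $\mathcal Z$ of $U(\mathfrak m)$ is fixed by $\operatorname{Ad}M$, and so maps to the centre of $\mathcal A$.

An even element of $\mathcal A$ of order zero that commutes with $D$ commutes with $\sigma(K_M)$ and $c(\mathfrak p)$. By Schur's lemma it is a scalar. Let $C_M$ be the Casimir element. We have
$$D^2=-\sum_i e_i^2+\sum_{i<i'}c_ic_{i'}[e_i,e_{i'}],$$
and $\mathfrak k_M$ acts on sections with order zero. So $D^2+C_M$ is a scalar, which is real because the operator is symmetric. In particular $D^2$ is central in $\mathcal A$.

We claim that every even $T\in\mathcal A$ commuting with $D$ has the form
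$$T=\text{scalar}+DQ+QD,\qquad Q\in\mathcal A\text{ odd}. \tag{7}$$
We argue by induction on the order $k$ of $T$. The case $k=0$ is done, so let $k\ge1$. On symbols, let $\delta$ be the supercommutator with $c(\xi)$, and let $\delta'=\sum c_i\,\partial/\partial\xi_i$. Then $\delta^2=0$, and for even $S$ of degree $k$,
$$(\delta\delta'+\delta'\delta)S=-2kS-\sum_i\big(S-c_iSc_i^{-1}\big).$$
Conjugation by $c_i$ is a unitary involution, so this operator is negative definite. Hence $\delta\delta'$ is a bijection of the finite dimensional space of even $\delta$-closed symbols of degree $k$.

The symbol of $T$ lies in this space. It is therefore $\delta$ applied to the symbol of an odd operator $Q$ of order $k-1$. Then $T-DQ-QD$ has lower order, and it commutes with $D$ because $D^2$ is central. This proves (7).

Suppose $\operatorname{ind}_E\eta\ne0$. Taking supertraces on $V$ shows that each $T\in\mathcal Z$ acts on $\eta$ by the scalar in (7), which does not depend on $\eta$. In the same way $C_M$ acts by the real scalar $D^2+C_M$. ∎

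Now write $f_t=f_t^W$. For $b\in K_M$, decompose $\mathfrak p=\mathfrak p_0\oplus\mathfrak p_1$ orthogonally, where $\mathfrak p_0$ is the fixed space of $b$. The fixed set of $b$ in $Y$ is $F=\exp(\mathfrak p_0)o$, of dimension $n_0=\dim\mathfrak p_0$. Let $J(\xi)$ be the Jacobian of the normal exponential map of $F$ at $\xi\in\mathfrak p_1$, so that $J(0)=1$.

**Lemma 4.** $\displaystyle\ \lim_{t\to0}\int_{\mathfrak p_1}f_t(e^{-\xi}be^{\xi})\,J(\xi)\,d\xi=\operatorname{Eu}(F)\operatorname{tr}\tau(b)$.

*Proof.* In the radial trivialization, $\kappa_t(e^{-v})$ is the kernel of $h_t(D)$ at $(e^vo,o)$. For small $v$ and $t$ it depends only on the geometry of a fixed ball. Embed this ball, with its bundle, in a closed manifold. There $h_t(D)-e^{-tD^2}$ has kernel $O(t^\infty)$. So $\kappa_t(e^{-v})$ has the expansion (2).

*Degrees.* Choose the basis $e_i$ adapted to $\mathfrak p_0\oplus\mathfrak p_1$. Filter $\operatorname{End}W$ by degree in the $2n$ generators $e_i\wedge$ and $\iota_{e_i}$, giving $\operatorname{End}V_\tau$ degree $0$. Elements of $\sigma(\mathfrak k_M)$ have degree at most $2$.

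The connection form and the curvature take values in $\sigma(\mathfrak k_M)$, and the connection form vanishes at $v=0$. Hence, modulo a differential operator with coefficients of degree at most $2$, the operator $D^2$ is multiplication by a function of degree at most $4$ whose value at $0$ is $R_Y$. By (3),
$$\deg w_k\le4k,\qquad w_k(0)\equiv(-R_Y)^k/k!\quad\text{modulo degree}<4k.$$

On $\wedge\mathfrak p_0$, a monomial that omits one of the $2n_0$ generators has supertrace zero. Since $b$ acts trivially on $\wedge\mathfrak p_0$, it follows that
$$\operatorname{str}(T\sigma(b))=0\quad\text{if }\deg T<2n_0. \tag{8}$$
In degree $2n_0$, only the product of all the generators of $\mathfrak p_0$ contributes. As $F$ is totally geodesic, deleting the generators of $\mathfrak p_1$ from the top degree part of $R_Y$ gives that of $R_F$. So for $2k=n_0$,
$$\operatorname{str}(w_k(0)\sigma(b))=(4\pi)^k\operatorname{Eu}(F)\det(1-b|\mathfrak p_1)\operatorname{tr}\tau(b). \tag{9}$$

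*Scaling.* By nonpositive curvature, $\operatorname{dist}(e^\xi o,be^\xi o)\ge|(1-b)\xi|$. So we may restrict the integral to a small ball. There
$$e^{-\xi}be^\xi=e^{-v}e^\zeta b,\qquad v=(1-b)\xi+O(|\xi|^2)\in\mathfrak p,\qquad\zeta=O(|\xi|^2)\in\mathfrak k_M,$$
with $|v|\ge|(1-b)\xi|$. The integrand is $\operatorname{str}\big(\kappa_t(e^{-v})e^{\sigma(\zeta)}\sigma(b)\big)J(\xi)$.

Insert (2), expand $e^{\sigma(\zeta)}$, and substitute $\xi=\sqrt t\,\xi'$. The term containing $w_k\,\sigma(\zeta)^i$ is $O(t^{k+i-n_0/2})$, and remainders of high order tend to zero. By (8), this term vanishes unless $4k+2i\ge2n_0$. So only the term with $i=0$ and $2k=n_0$ can have a nonzero limit. If $n_0$ is odd, there is no such term. Otherwise dominated convergence gives the limit
$$(4\pi)^{-n/2}\operatorname{str}(w_k(0)\sigma(b))\int_{\mathfrak p_1}e^{-|(1-b)\xi'|^2/4}\,d\xi'
=\frac{\operatorname{str}(w_k(0)\sigma(b))}{(4\pi)^k\det(1-b|\mathfrak p_1)}.$$
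The determinant is positive because $b$ is orthogonal. Now apply (9). ∎

## 5. The Lefschetz identity

Put
$$\mu_E(\pi,z)=\sum_q(-1)^{q+d}\operatorname{ind}_EH^q(\mathfrak n,\pi_K)^z.$$
Thus $\mu(z)=\sum_\pi N(\pi)\mu_W(\pi,z)$, and $\mu_W$ is the sum of the $\mu_E$ over the blocks. For each $\pi$ only finitely many $z$ occur.

**Proposition 5.** *Let $\varphi\in C_c^\infty(0,\infty)$. For every block $E$,*
$$\sum_\pi N(\pi)\Big|\sum_z\mu_E(\pi,z)\widehat\varphi(z)\Big|<\infty. \tag{10}$$
*Moreover,*
$$\sum_\pi N(\pi)\sum_z\mu_W(\pi,z)\widehat\varphi(z)=\sum_{[\gamma]\in\mathcal E}c_\gamma\varphi(\ell_\gamma). \tag{11}$$

*Proof.* Let $\varepsilon(m)$ be the sign of $\det(m|\mathfrak n)$. This character is trivial on $B$. Indeed, $b\in B$ has determinant $1$ on $T_oX\cong\mathfrak a\oplus\mathfrak p\oplus\mathfrak n$ because $K$ is connected. It also has determinant $1$ on $\mathfrak p_{\mathbb C}$, which is a sum of pairs of opposite root spaces.

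The support of $f_t^E$ shrinks to $K_M$. So for all small $t$, the functions
$$\Phi_t(a_rm)=\frac{\varepsilon(m)\,\varphi(r)\,f^E_t(m)}{\det(1-a_rm|\mathfrak n)}$$
are smooth and supported in one compact subset of $\Omega$. Give $L$ the measure $dr\,dm$ and apply (T) to $\Phi_t^G$.

*Spectral side.* For $l=a_rm\in\Omega$, the number $\det(1-l|\mathfrak n)$ is positive and $\det(1-l|\bar{\mathfrak n})$ has sign $(-1)^d\varepsilon(m)$. Use (4) and (N), and apply Lemma 3(a) to each composition factor:
$$\operatorname{tr}\pi(\Phi_t^G)=\sum_q(-1)^{q+d}\iint\varphi(r)f_t^E(m)\,\Theta_{H^q(\mathfrak n,\pi_K)}(a_rm)\,dm\,dr=\sum_z\mu_E(\pi,z)\widehat\varphi(z).$$
This does not depend on $t$. Absolute convergence in (T) gives (10).

*Geometric side, for $E=W$.* Only a fixed finite set of classes can contribute, so we may let $t\to0$ term by term. Each such class is conjugate to some $a_\ell m\in\Omega$ with $m$ semisimple, and we use (5).

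If $m$ has no fixed point in $Y$, its minimal displacement is positive. The term then vanishes once $t^{1/4}$ is smaller than that displacement.

Otherwise we may assume $\gamma=a_\ell b$ with $b\in K_M$. The right side of (5) is then the integral over $\Gamma_\gamma\backslash(A\times Y)$ of a $G_\gamma$-invariant function. The normal exponential map identifies $A\times Y$ with the normal bundle of $A\times F$, and $G_\gamma$ is transitive on $A\times F$. So the integral equals
$$\frac{\varepsilon(b)\,\varphi(\ell)\operatorname{vol}X_\gamma}{\det(1-a_\ell b|\mathfrak n)}\int_{\mathfrak p_1}f_t(e^{-\xi}be^\xi)\,J(\xi)\,d\xi .$$
Multiply by $\operatorname{tr}\omega(\gamma)$ and let $t\to0$. By Lemmas 4 and 2, the limit is $c_\gamma\varphi(\ell_\gamma)$ if $[\gamma]\in\mathcal E$, and $0$ otherwise. This proves (11). ∎

## 6. Proof of the theorem

**Location and discreteness.** Fix a block $E$, and suppose $N(\pi)\mu_E(\pi,z)\ne0$. By (N) and Lemma 3(b), $\pi$ has infinitesimal character $\Lambda_\pi=(z-\rho,\Lambda_E)$. Therefore
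$$(z-\rho)^2=\langle\Lambda_\pi,\Lambda_\pi\rangle-\langle\Lambda_E,\Lambda_E\rangle.$$
The right side is real, since the Casimir eigenvalue of a unitary representation is real. So $z=\rho\pm\nu_\pi$ with $\nu_\pi\in\mathbb R\cup i\mathbb R$.

By (V), only finitely many such $\pi$ have $|\nu_\pi|$ below a given bound. Hence each $\mu(z)$ is a finite sum, and $\mu$ is supported on a closed discrete subset of $\rho+(\mathbb R\cup i\mathbb R)$.

**Absolute convergence.** Let $x^\pm_\pi=\mu_E(\pi,\rho\pm\nu_\pi)\,\widehat\varphi(\rho\pm\nu_\pi)$. Apply (10) to $\varphi$ and to $-\varphi'-\rho\varphi$, whose transform is $(z-\rho)\widehat\varphi(z)$. Summing over the $\pi$ with $|\nu_\pi|\ge1$, we get
$$\sum_\pi N(\pi)\,|x_\pi^++x_\pi^-|<\infty,\qquad\sum_\pi N(\pi)\,|\nu_\pi|\,|x_\pi^+-x_\pi^-|<\infty.$$
So $\sum_\pi N(\pi)|x_\pi^\pm|<\infty$. Only finitely many $\pi$ were omitted, and there are finitely many blocks. We may therefore rearrange (11) as
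$$\sum_z\mu(z)\widehat\varphi(z)=\sum_{[\gamma]\in\mathcal E}c_\gamma\varphi(\ell_\gamma),\qquad\text{with }\sum_z|\mu(z)\widehat\varphi(z)|<\infty. \tag{12}$$

Take $\varphi\ge0$ with integral $1$, so that $\widehat\varphi(z)\ge1$ for $z\ge0$. Since the $\mu(z)$ are integers, only finitely many $z\ge0$ have $\mu(z)\ne0$. Thus $\operatorname{Re}z$ is bounded above on the support of $\mu$.

**Continuation.** Let $\psi\in C_c^\infty(0,\ell_*)$. For $u\ge0$, take $\varphi(r)=\psi(r-u)$ in (12):
$$\sum_z\mu(z)\widehat\psi(z)e^{zu}=\sum_{[\gamma]\in\mathcal E}c_\gamma\psi(\ell_\gamma-u).$$
Multiply by $e^{-su}$ and integrate over $u\ge0$. For large $\operatorname{Re}s$, both sides may be integrated term by term. Since $\ell_\gamma\ge\ell_*$,
$$\int_0^\infty\psi(\ell_\gamma-u)e^{-su}\,du=\widehat\psi(s)e^{-s\ell_\gamma}.$$
Together with (6), this gives (1).

By (12), the right side of (1) converges locally uniformly away from the support of $\mu$ and is meromorphic on $\mathbb C$. So $Z'/Z$ extends meromorphically. Given $z_0\in\mathbb C$, choose $\psi$ with $\widehat\psi(z_0)\ne0$. Then (1) shows that $Z'/Z$ has at most a simple pole at $z_0$, with residue $\mu(z_0)$.

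All these residues are integers. Hence $Z$ extends meromorphically to $\mathbb C$ with order $\mu(z_0)$ at $z_0$, and its divisor lies in $\rho+(\mathbb R\cup i\mathbb R)$. ∎
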